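\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amscd}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HN}{\mathrm{HC}^{-}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Lcdh}{L_{\mathrm{cdh}}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Tor}{\operatorname{Tor}}
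\newcommand{\Map}{\operatorname{Map}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Nilpotence and the Algebraic $K$-Theory of Singular Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue of Nishida's nilpotence theorem is false for the algebraic $K$-theory of commutative rings, even for Gorenstein toric singularities. We prove that it is true for local complete intersections and for all rings of positive characteristic. For cones with an isolated singularity we identify $K$-theory modulo nilpotents in degrees above the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Nishida's theorem \cite{Ni} states that the stable homotopy ring of spheres has only nilpotent elements in positive degrees. Blumberg and Mandell \cite{BM} proved the same for the algebraic $K$-theory of the sphere spectrum and of the integers. Since $K_*(R)$ is a graded commutative ring for every commutative ring $R$, one may ask whether this is a general property of $K$-theory. The groups $K_n(R)$ are unknown even for most fields, so the question cannot be decided by inspecting them.

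\begin{Definition}
A commutative ring or a scheme $X$ is \emph{$K$-nil} if, for every $n>0$, every element of $K_n(X)$ is nilpotent in the ring $K_*(X)$.
\end{Definition}

This paper answers the question. The answer depends on the singularities of $R$, and only on those in characteristic zero. Our first result says that the answer is negative in general.

\begin{Theorem}[Non-nilpotent classes]\label{negative}
The following rings are not $K$-nil.
\begin{enumerate}
\item[(i)] $\QQ[x,y]/(x,y)^2$, which has a non-nilpotent element in $K_4$.
\item[(ii)] The reduced ring $\QQ[x_1,x_2,y_1,y_2]/(x_iy_j)_{1\le i,j\le2}$ of two planes meeting in a point, which has a non-nilpotent element in $K_4$.
\item[(iii)] The homogeneous coordinate ring of the Segre variety $\PP^1\times\PP^1\times\PP^1\subset\PP^7_\QQ$, which has a non-nilpotent element in $K_8$.
\end{enumerate}
\end{Theorem}

The ring in (iii) is normal, toric and Gorenstein, and its singularity is isolated. None of these properties can therefore replace the hypothesis of the next theorem.

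\begin{Theorem}[Nilpotence theorem]\label{positive}
Let $R$ be a commutative ring. Suppose that $R\otimes\QQ$ is either zero or a noetherian ring whose local rings are complete intersections. Then $R$ is $K$-nil. So is every quasi-compact quasi-separated scheme which has an open cover by spectra of such rings.
\end{Theorem}

No condition is imposed at the primes of positive residue characteristic. For instance, the rings defined over $\FF_p$ by the equations of Theorem~\ref{negative} are $K$-nil.

For a class of rings which contains the three examples, we can say exactly which classes survive. We write $(-)/\nil$ for the quotient by the nilpotent elements.

\begin{Theorem}[$K$-theory modulo nilpotents]\label{cone}
Let $A=\bigoplus_{i\ge0}A_i$ be a finitely generated graded $\QQ$-algebra with $A_0=\QQ$. Suppose that $A_\pp$ is a complete intersection for every prime $\pp\ne A_{>0}$. Then the Dennis trace
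\[
(K_n(A)\otimes\QQ)/\nil\longrightarrow\HH_n(A)/\nil
\]
is injective for $n>0$ and bijective for $n>\dim A$. In positive degrees its target embeds in the polynomial ring $\Tor^A_*(\QQ,\QQ)/\nil$.
\end{Theorem}

\begin{Remark}
These theorems do not classify the $K$-nil rings. In particular, we do not know whether there is a $K$-nil finitely generated $\QQ$-algebra which is not a local complete intersection.
\end{Remark}

The proof of Theorem~\ref{positive} has to get past the rational $K$-theory of fields, about which little is known. For this we use the finite dimensionality of the motive of a curve. Trace methods then show that a class in $K_n(R)$ is nilpotent as soon as its image in the Hochschild homology of $R\otimes\QQ$ is nilpotent (Proposition~\ref{criterion}). For a complete intersection, that condition follows from the integral dependence of a power series on its partial derivatives. In the other direction, we attach Hochschild classes to two-periodic complexes of free modules, and evaluate them on a character of the shuffle algebra.

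Several ingredients have a history. The argument for curves is the one by which Voevodsky \cite{Voe} and Voisin \cite{Voi} proved that algebraically trivial cycles are smash-nilpotent, and which underlies Kimura's notion of finite dimensionality \cite{Ki}. We apply it to motivic cohomology in all degrees. In characteristic $p$ we borrow two devices: tensoring with a trivial cyclotomic spectrum, as in \cite{AMMN}, and working relative to $\Sph[z]$, as in \cite{BMS}. The closest antecedent of Theorem~\ref{negative} known to us is the work of Geller and Weibel \cite{GW}, who used Loday symbols to show that the Beilinson--Soul\'e vanishing conjecture fails for singular rings. Our cycles are matrix versions of the cycles attached to Loday symbols. The point here is that none of their powers vanishes.

Section~\ref{prelim} collects the comparison theorems that we quote. Section~\ref{findim} treats fields and homotopy $K$-theory, and Section~\ref{reduction} carries out the reduction to Hochschild homology. Theorem~\ref{positive} is proved in Section~\ref{lci}. Theorems~\ref{negative} and~\ref{cone} are proved in Section~\ref{examples}. The proof of Theorem~\ref{negative} does not depend on Sections~\ref{findim}--\ref{lci}.

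\medskip
\emph{Convention and notation.} Rings are commutative, and $R_\QQ=R\otimes\QQ$. We identify a ring with its Eilenberg--MacLane spectrum. Tensor products of spectra are derived, and are taken over the sphere spectrum $\Sph$ if no base is shown.
\begin{itemize}
\item $K$ is non-connective $K$-theory and $\KH$ is homotopy $K$-theory. A subscript $\QQ$ denotes rationalization.
\item $\HH$, $\HN=\HH^{hS^1}$ and $\HP=\HH^{tS^1}$ are the Hochschild, negative cyclic and periodic homology of $\QQ$-algebras, always relative to $\QQ$.
\item There are maps of $E_\infty$-rings $K(R)\to\TC(R)\to\THH(R)^{hS^1}\to\HN(R_\QQ)$. We use the same letter for a class in $K_*(R)$ and for its images.
\end{itemize}

\section{Preliminaries on localization and trace maps}\label{prelim}

\subsection{Inverting a class}
Let $E$ be an $E_\infty$-ring and $x\in\pi_nE$. In questions of nilpotence we may replace $x$ by $x^2$, so we assume that $n$ is even. For an $E$-module $M$, let $M[1/x]$ be the telescope of multiplication by $x$. The functor $M\mapsto M[1/x]$ is exact, $E[1/x]$ is an $E_\infty$-ring, and $x$ is nilpotent if and only if $E[1/x]=0$. If $n>0$ and $M$ is bounded above, then $M[1/x]=0$.

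\begin{Lemma}\label{may}
If $\QQ\otimes E[1/x]=0$ and $\FF_p\otimes E[1/x]=0$ for all primes $p$, then $x$ is nilpotent.
\end{Lemma}

\begin{proof}
The hypotheses give $\ZZ\otimes E[1/x]=0$. By the theorem of Mathew, Naumann and Noel \cite{MNN}, the kernel of the integral Hurewicz map of an $E_\infty$-ring consists of nilpotent elements. Apply this to the unit of $E[1/x]$.
\end{proof}

\subsection{Coefficients in a field}
For a map from an $E_\infty$-ring $R$ to a field $k$, put
\[
\THH(R;k)=\THH(R)\otimes_Rk\simeq k\otimes_{R\otimes k}k .
\]
This is the suspension of $R\otimes k$ in the $\infty$-category of augmented $E_\infty$-algebras over $k$. In particular $\THH(-;k)$ preserves pushouts. If $R$ is a ring and $k$ has characteristic zero, it agrees with $\HH(R_\QQ;k)$. For a $\QQ$-algebra $A$ with cotangent complex $L_A=L_{A/\QQ}$, the Hodge decomposition gives natural multiplicative equivalences
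\begin{equation}\label{hodge}
\HH(A)\simeq\Sym_A(L_A[1]),\qquad \HH(A;k)\simeq\Sym_k(L_A\otimes_Ak[1]),
\end{equation}
cf.\ \cite[3.5, 4.5]{Lo}.

\begin{Lemma}\label{fibres}
Let $R$ be a noetherian ring. An element $y\in\pi_n\THH(R)$ is nilpotent if and only if its image in $\pi_n\THH(R;k)$ is nilpotent for every residue field $k$ of $R$. Each $k$ may be replaced by its algebraic closure.
\end{Lemma}

\begin{proof}
An object $M$ of the unbounded derived category of $R$ is zero if $M\otimes_Rk=0$ for all residue fields $k$ \cite[\S2]{Ne}. Take $M=\THH(R)[1/y]$.
\end{proof}

\subsection{Comparison theorems}
Let $\Lcdh$ be cdh sheafification on schemes of finite type over $\ZZ$ or over $\QQ$. The fibre of $K(X)_\QQ\to\HN(X_\QQ)$ satisfies cdh descent, and so does $\HP(X_\QQ)$. In this generality these results are due to Land and Tamme \cite{LT}; see \cite{CHSW} for characteristic zero. Moreover $\Lcdh K\simeq\KH$ by \cite[Theorem 6.3]{KST}. For a ring $R$ of finite type over $\ZZ$ or $\QQ$ we thus have a cartesian square of $E_\infty$-rings
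\begin{equation}\label{square}
\begin{CD}
K(R)_\QQ @>>> \HN(R_\QQ)\\
@VVV @VVV\\
\KH(R)_\QQ @>>> C(R),
\end{CD}
\end{equation}
where $C=\Lcdh\HN((-)_\QQ)$. The map $\HN(R_\QQ)\to\HP(R_\QQ)$ factors through $C(R)$.

Let $L_1$ be localization at complex $K$-theory, and put $K^{\mathrm{Sel}}=L_1K\times_{L_1\TC}\TC$. We need the following case of a theorem of Clausen and Mathew \cite[Theorems 1.1 and 1.2]{CM}.

\begin{Theorem}[\cite{CM}]\label{selmer}
Let $R$ be a finitely generated ring and $p$ a prime. The map $K(R)\to K^{\mathrm{Sel}}(R)$ is an isomorphism on $p$-local homotopy groups in all sufficiently large degrees.
\end{Theorem}

\section{Finite dimensionality and homotopy $K$-theory}\label{findim}

The aim of this section is to dispose of the lower left corner of \eqref{square}.

\begin{Proposition}\label{KHnil}
Let $R$ be a finitely generated ring and $x\in K_n(R)$ with $n>0$ even. Then $\KH(R)_\QQ[1/x]=0$.
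\end{Proposition}

Write $H^{a,b}(Y)=H^a(Y,\QQ(b))$ for motivic cohomology. The next lemma expresses the vanishing of a large symmetric power of the reduced motive of an affine curve.

\begin{Lemma}\label{curve}
Let $Y$ be a smooth connected affine curve over an algebraically closed field, and let $c$ be a closed point of $Y$. If $y\in H^{a,b}(Y)$ with $a$ even and $y|_c=0$, then $y$ is nilpotent.
\end{Lemma}

\begin{proof}
Write $Y=\overline Y\setminus D$, where $\overline Y$ is smooth and projective of genus $g$ and $D$ is a nonempty reduced divisor. Let $J^N$ be the variety of line bundles of degree $N$ on $\overline Y$ with a trivialization along $D$. The fibre of the Abel--Jacobi map $\Sym^NY\to J^N$ over $(\mathcal L,\tau)$ is the space of sections of $\mathcal L$ which restrict to $\tau$ on $D$. By Riemann--Roch, this map is a torsor under a vector bundle when $N\ge 2g-1+\deg D$.

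Fix $N\ge2g+\deg D$. Addition of $c$ defines a map $i:\Sym^{N-1}Y\to\Sym^NY$ lying over an isomorphism $J^{N-1}\to J^N$. By homotopy invariance, $i^*$ is an isomorphism on motivic cohomology.

The quotient map $\pi:Y^N\to\Sym^NY$ is a finite flat map of smooth varieties. It satisfies $\pi_*\pi^*=N!$ and $\pi^*\pi_*=\sum_{\sigma\in\Sigma_N}\sigma^*$, so $\pi^*$ is an isomorphism onto the $\Sigma_N$-invariants. Since $a$ is even, the exterior power $y^{\times N}$ is invariant, and hence equals $\pi^*z$ for some $z$. The pullback of $i^*z$ to $Y^{N-1}$ is $y^{\times(N-1)}\times y|_c=0$. Therefore $i^*z=0$, so $z=0$ and $y^{\times N}=0$. Restricting to the diagonal gives $y^N=0$.
\end{proof}

\begin{Lemma}\label{field}
For any field $k$ and any even $n>0$, every element of $K_n(k)_\QQ$ is nilpotent.
\end{Lemma}

\begin{proof}
The Chern character is a multiplicative isomorphism $K_n(k)_\QQ\simeq\bigoplus_bH^{2b-n,b}(k)$, see \cite[\S14, \S16]{CD}. So it suffices to treat an element $x\in H^{2b-n,b}(k)$. These groups commute with filtered colimits of fields, and algebraic extensions induce injections. We may therefore assume that $k$ is algebraically closed, of finite transcendence degree $r$ over its prime field.

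We use induction on $r$. If $r=0$, then $K_n(k)_\QQ=0$ by the computations of Quillen \cite{Q} and Borel \cite{Bo}. If $r>0$, choose an algebraically closed subfield $k_0$ over which $k$ has transcendence degree one. Then $x$ is the restriction of a class $\tilde x$ on a smooth connected affine curve $Y$ over $k_0$. Choose $c\in Y(k_0)$, and let $x_0$ be the pullback of $\tilde x|_c$ along $Y\to\Spec k_0$. The class $x_0$ is nilpotent by induction, and $\tilde x-x_0$ is nilpotent by Lemma~\ref{curve}. They commute, so $\tilde x$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{KHnil}]
Let $X=\Spec R$. Homotopy $K$-theory is represented in the motivic stable homotopy category $\mathrm{SH}(X)$ by a ring spectrum $\KGL_X$, whose formation commutes with pullback \cite{Ci}. Let $E_X$ be the telescope of multiplication by $x$ on $\KGL_X\otimes\QQ$. The unit of $\mathrm{SH}(X)$ is compact, so the spectrum of global sections of $E_X$ is $\KH(R)_\QQ[1/x]$.

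By Lemma~\ref{field}, the pullback of $E_X$ to each residue field is zero. Since $X$ is noetherian of finite dimension, these pullback functors are jointly conservative \cite[Proposition B.3]{BH}. Hence $E_X=0$.
\end{proof}

\section{Reduction to characteristic zero}\label{reduction}

In this section we prove the following criterion.

\begin{Proposition}\label{criterion}
Let $R$ be a ring and $x\in K_n(R)$ with $n>0$. Then $x$ is nilpotent if and only if its image in $\HH_n(R_\QQ)$ is nilpotent.
\end{Proposition}

The proof takes three lemmas. In all of them $R$ is a finitely generated ring and $x\in K_n(R)$ has even degree $n>0$.

\begin{Lemma}\label{rational}
If $\HH(R_\QQ)[1/x]=0$, then $K(R)_\QQ[1/x]=0$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{KHnil}, $x$ is nilpotent in $\KH(R)_\QQ$. It is then nilpotent in $C(R)$ and in $\HP(R_\QQ)$, which are algebras over $\KH(R)_\QQ$. Consider the norm sequence
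\[
\Sigma\HH(R_\QQ)_{hS^1}\longrightarrow\HN(R_\QQ)\longrightarrow\HP(R_\QQ).
\]
Multiplication by $x$ on this sequence is induced by an $S^1$-equivariant self-map of $\HH(R_\QQ)$, whose telescope is zero. Homotopy orbits commute with telescopes, so the first term vanishes after inverting $x$. Hence $\HN(R_\QQ)[1/x]=0$. Now three corners of \eqref{square} vanish after inverting $x$, and so does the fourth.
\end{proof}

\begin{Lemma}\label{modp}
If $\THH(R)[1/x]=0$, then $\FF_p\otimes K(R)[1/x]=0$ for every prime $p$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{selmer}, the fibre of $K(R)\to K^{\mathrm{Sel}}(R)$ is $p$-locally bounded above. It therefore vanishes $p$-locally after inverting $x$. The localization $L_1$ is smashing and $L_1\FF_p=0$, so $\FF_p\otimes L_1(-)=0$. It follows that
\[
\FF_p\otimes K(R)[1/x]\simeq\FF_p\otimes\TC(R)[1/x].
\]

Give $\FF_p$ the trivial cyclotomic structure, and let $X=\THH(R)\otimes\FF_p$. This is a connective commutative algebra in cyclotomic spectra. The functor $\TC(-)/p$ preserves colimits of connective cyclotomic spectra \cite[\S2]{CMM}. Hence the ring map $\TC(R)\otimes\FF_p\to\TC(X)$ is an equivalence modulo $p$. Both sides are $\FF_p$-modules, so it is an equivalence. We have to show that $\TC(X)[1/x]=0$.

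By \cite{NS}, $\TC(X)$ is the equalizer of two ring maps
\[
\mathrm{can},\ \varphi:X^{hS^1}\longrightarrow X^{tS^1}.
\]
Write $\pi_*\FF_p^{hS^1}=\FF_p[t]$ with $t$ in degree $-2$. Then $X^{hS^1}/t\simeq X$, and $\mathrm{can}$ is the localization at $t$. The Frobenius of the trivial cyclotomic spectrum $\FF_p$ is the composite $\FF_p\to\FF_p^{hC_p}\to\FF_p^{tC_p}$. On homotopy fixed points the first arrow is pullback along the $p$-th power map of $S^1$, which sends $t$ to $pt=0$. Thus $\varphi(t)=0$.

Let $z\in\pi_nX^{hS^1}$ be the image of $x$. Its image in $\pi_nX$ is nilpotent, so $z^m=ty$ for some $m\ge1$ and some $y$. Since $z$ comes from the equalizer,
\[
\mathrm{can}(z^m)=\varphi(z^m)=\varphi(t)\varphi(y)=0 .
\]
Hence $t^jz^m=0$ for some $j$, and $z^{m(j+1)}=z^mt^jy^j=0$. Both $X^{hS^1}$ and $X^{tS^1}$ therefore vanish after inverting $x$, and so does $\TC(X)$.
\end{proof}

The last lemma explains why singularities in characteristic $p$ play no role.

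\begin{Lemma}\label{charp}
Let $R\to k$ be a map to an algebraically closed field of characteristic $p$. Then $\THH(R;k)[1/x]=0$.
\end{Lemma}

\begin{proof}
Let $\Sph[z]=\Sigma^\infty_+\mathbb N$. Map it to $\ZZ$ by $z\mapsto p$ and to $\Sph$ by $z\mapsto0$. Then
\[
\overline R=R\otimes_{\Sph[z]}\Sph\simeq R\otimes_\ZZ\FF_p
\]
is the derived reduction of $R$, and $R\to k$ factors through it. Put $T=\THH(\overline R;k)$ and $\Lambda=\THH(\Sph[z];k)=k\otimes_{k[z]}k$. We have $T\simeq\THH(R;k)\otimes_\Lambda k$. As a module over itself, $\Lambda$ is an extension of $k$ by $k[1]$, so the functor $-\otimes_\Lambda k$ is conservative. It therefore suffices to show that $x$ is nilpotent in $\pi_*T$.

Put $T_0=\THH(\FF_p;k)$ and $T_1=k\otimes_Bk$, where $B=\overline R\otimes_{\FF_p}k$. The sequence $T_0\to T\to T_1$ is the suspension of the cofibre sequence
\[
\FF_p\otimes k\longrightarrow\overline R\otimes k\longrightarrow B
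\]
of augmented $E_\infty$-algebras over $k$. As $k$ is perfect, the composite $T_0\to T\to\THH(k)$ is an equivalence. We identify $\THH(k)$ with $T_0$ and obtain a retraction $s:T\to T_0$.

For any augmented $E_\infty$-algebra $E$ over $k$, we have a fibre sequence of loop spaces and loop maps
\[
\Map(T_1,E)\longrightarrow\Map(T,E)\longrightarrow\Map(T_0,E),
\]
and $s$ gives a section of the second map. Multiplication of loops then defines an equivalence $\Map(T_0,E)\times\Map(T_1,E)\simeq\Map(T,E)$, natural in $E$. By the Yoneda lemma $T\simeq T_0\otimes_kT_1$, and $s$ corresponds to the augmentation of $T_1$. Since $\pi_0T_1=k$, the kernel of $s$ on homotopy groups is generated by $\pi_{>0}T_1$.

Now $T_1$ underlies a simplicial commutative $k$-algebra. Its homotopy classes of odd degree square to zero, and those of positive even degree admit divided powers \cite{Ca}, so that $y^p=p!\,\gamma_p(y)=0$. Hence the kernel of $s$ consists of nilpotent elements.

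Finally, $s(x)$ lies in the image of $K_n(k)\to\pi_n\THH(k)$. This map is zero, because its source is $p$-divisible \cite{Hi} and its target is killed by $p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
The trace is a ring homomorphism, so the condition is necessary. Conversely, assume that the image of $x$ in $\HH_n(R_\QQ)$ is nilpotent. Both $K$ and $\HH$ commute with filtered colimits, so we may assume that $R$ is finitely generated. We may also assume that $n$ is even.

The ring $\THH(R;k)[1/x]$ vanishes for every algebraically closed field $k$ under $R$: by hypothesis in characteristic zero, and by Lemma~\ref{charp} otherwise. Lemma~\ref{fibres} gives $\THH(R)[1/x]=0$. Lemmas~\ref{rational} and~\ref{modp} now verify the hypotheses of Lemma~\ref{may} for $E=K(R)$.
\end{proof}

\section{Complete intersections}\label{lci}

We deduce Theorem~\ref{positive} from a local statement about Hochschild homology.

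\begin{Proposition}\label{local}
Let $A$ be a noetherian $\QQ$-algebra, and let $\pp$ be a prime with residue field $k$ such that $A_\pp$ is a complete intersection. For $n>0$, the image of $\HH_n(A)\to\HH_n(A;k)$ consists of nilpotent elements.
\end{Proposition}

\begin{Remark}
If $A_\pp$ is singular, $\HH_*(A;k)$ itself contains a polynomial generator of degree two. The proposition says that such elements do not lift to $\HH_*(A)$.
\end{Remark}

\begin{Lemma}\label{jacobian}
Let $P=k[[z_1,\ldots,z_e]]$, where $k$ has characteristic zero, and let $\mm$ be its maximal ideal. Let $I\subset\mm$ be generated by a regular sequence, and let $q\ge1$. If $g\in I^q$ and $\partial g/\partial z_i\in I^q$ for all $i$, then $g\in\mm I^q$.
\end{Lemma}

\begin{proof}
In characteristic zero, every $g\in\mm$ is integral over the ideal $\mm\cdot(\partial g/\partial z_1,\ldots,\partial g/\partial z_e)$. This classical fact follows from the valuative criterion and the chain rule; see \cite[\S7.1]{HS}. Our $g$ thus satisfies an equation
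\[
g^N+a_1g^{N-1}+\cdots+a_N=0,\qquad a_i\in(\mm I^q)^i .
\]
Hence $g^N\in\mm I^{qN}$, so the class of $g$ in $\bigoplus_jI^j/\mm I^j$ is nilpotent. This ring is the polynomial ring $\Sym_k(I/\mm I)$, because $I$ is generated by a regular sequence. The class of $g$ is therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Let $\widehat A$ be the completion of $A_\pp$. Flat base change gives $L_{\widehat A/A}\otimes_{\widehat A}k=0$, so $\HH(A;k)\to\HH(\widehat A;k)$ is an equivalence by \eqref{hodge}. We may therefore assume that $A=P/I$, with $P$ and $I$ as in Lemma~\ref{jacobian} and with $I\subset\mm^2$.

The map $\QQ\to P$ is regular, so $L_P$ is the flat module $\Omega=\Omega_{P/\QQ}$. Hence $L_A$ is the two-term complex $d:I/I^2\to\Omega\otimes_PA$. Its differential vanishes modulo $\mm$, because $I\subset\mm^2$. By \eqref{hodge},
\[
\HH_*(A;k)\simeq\textstyle\bigwedge_k(\Omega\otimes_Pk)\otimes_k\Sym_k(I/\mm I),
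\]
with $\Omega\otimes_Pk$ in degree one and $I/\mm I$ in degree two. The quotient of this ring by its nilpotent elements is $\Sym_k(I/\mm I)$. We must show that $\HH_{2q}(A)\to\Sym^q_k(I/\mm I)$ is zero for $q\ge1$.

This map factors through the homology of the summand $\Sym^q_A(L_A[1])$. That summand is the complex
\[
I^q/I^{q+1}\xrightarrow{\ d\ }I^{q-1}/I^q\otimes_P\Omega\longrightarrow\cdots\longrightarrow A\otimes_P\textstyle\bigwedge^q\Omega ,
\]
whose first term lies in degree $2q$. A class of degree $2q$ is thus represented by some $g\in I^q$ with $dg\in I^q\Omega$, and its image in $\Sym^q_k(I/\mm I)=I^q/\mm I^q$ is the class of $g$. Applying the derivations $\partial/\partial z_i$ to $dg$, we find that $\partial g/\partial z_i\in I^q$. By Lemma~\ref{jacobian}, the image is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
By Proposition~\ref{local} and Lemma~\ref{fibres}, applied to $R_\QQ$, every element of $\HH_n(R_\QQ)$ with $n>0$ is nilpotent. Proposition~\ref{criterion} shows that $R$ is $K$-nil.

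For a scheme $X$ as in the statement, choose a finite cover by $K$-nil affine opens $U_i$, and let $x\in K_n(X)$ with $n>0$ even. By Zariski descent, $K(X)[1/x]$ is a finite limit of the rings $K(U_{i_0}\cap\cdots\cap U_{i_r})[1/x]$. Each of them is an algebra over $K(U_{i_0})[1/x]=0$.
\end{proof}

\section{Non-nilpotent classes and examples}\label{examples}

In this section $A$ is a finitely generated $\QQ$-algebra.

\subsection{Lifting to $K$-theory}

\begin{Lemma}\label{lift}
The map $K_n(A)_\QQ\to\HN_n(A)$ is surjective for $n>\dim A$.
\end{Lemma}

\begin{proof}
By \eqref{square}, it is enough to show that $\pi_nC(X)=0$ for $n>\dim X$, for every separated scheme $X$ of finite type over $\QQ$. If $X$ is smooth, then $C(X)\simeq\HN(X)$ by \cite[\S3]{CHSW}. The Hochschild--Kostant--Rosenberg theorem shows that $\HH(X)$ has no homotopy above degree $\dim X$, and the same then holds for its homotopy fixed points.

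In general we may assume that $X$ is reduced. A resolution of singularities gives a cartesian square
\[
C(X)\simeq C(\widetilde X)\times_{C(\widetilde Z)}C(Z),
\]
where $\widetilde X$ is smooth of dimension $\dim X$, and $Z$ and $\widetilde Z$ have smaller dimension. The claim follows by induction on the dimension.
\end{proof}

\subsection{Two-periodic complexes}
Let $\mm\subset A$ be an ideal with $A/\mm=\QQ$. Let $\beta$ be a symmetric bilinear form on $\mm/\mm^2$, regarded as a form on $\mm$. Suppose given an $r\times s$ matrix $\phi$ and an $s\times r$ matrix $\psi$, both with entries in $\mm$, such that
\[
\phi\psi=0\qquad\text{and}\qquad\psi\phi=0 .
\]
Define rational matrices $S$ and $T$, of sizes $r\times r$ and $s\times s$, by
\[
S_{il}=\sum_j\beta(\phi_{ij},\psi_{jl}),\qquad T_{jl}=\sum_i\beta(\psi_{ji},\phi_{il}).
\]

\begin{Proposition}\label{periodic}
Suppose that $\tr(S^q)\ne\tr(T^q)$ for some $q\ge1$. Then $K_{2qm}(A)$ contains a non-nilpotent element for every $m\ge1$ with $2qm>\dim A$.
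\end{Proposition}

We use the normalized Hochschild complex $C_n(A)=A\otimes\mm^{\otimes n}$, with its differentials $b$ and $B$ and its shuffle product \cite[2.1, 4.2]{Lo}. The ring $\HH_*(A;\QQ)$ is computed by the quotient complex $\bigoplus_n\mm^{\otimes n}$. Define a linear form $\chi$ on this quotient by
\[
\chi(a_1\otimes\cdots\otimes a_{2j})=\frac1{j!}\,\beta(a_1,a_2)\beta(a_3,a_4)\cdots\beta(a_{2j-1},a_{2j}),
\]
and by $\chi=0$ in odd degrees.

\begin{Lemma}\label{character}
The form $\chi$ induces a homomorphism of ungraded rings $\HH_*(A;\QQ)\to\QQ$.
\end{Lemma}

\begin{proof}
Every term of a boundary has a tensor factor in $\mm^2$, so $\chi$ vanishes on boundaries.

Consider the signed shuffle product of $a=a_1\otimes\cdots\otimes a_u$ and $a'=a'_1\otimes\cdots\otimes a'_v$. If $u+v$ is odd, then $\chi(aa')$ and $\chi(a)\chi(a')$ are both zero. Let $u+v=2j$, and divide the positions into the blocks $\{2i-1,2i\}$. Suppose that a shuffle has a block containing one letter of $a$ and one letter of $a'$. Exchanging the two letters in the first such block gives a shuffle of the opposite sign, on which $\chi$ takes the same value because $\beta$ is symmetric. These terms cancel in pairs.

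The remaining shuffles exist only when $u$ and $v$ are even. They interleave the pairs $a_{2i-1}\otimes a_{2i}$ with the pairs $a'_{2i-1}\otimes a'_{2i}$. There are $\binom{j}{u/2}$ of them, all of sign $+1$. Hence $\chi(aa')=\chi(a)\chi(a')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{periodic}]
Consider the chain
\[
w=\sum\phi_{i_1j_1}\otimes\psi_{j_1i_2}\otimes\phi_{i_2j_2}\otimes\cdots\otimes\phi_{i_qj_q}\otimes\psi_{j_qi_1}\in C_{2q-1}(A),
\]
summed over all indices. Let $w'$ be the chain obtained by exchanging the roles of $\phi$ and $\psi$. Each face of $w$ involves $\phi\psi$ or $\psi\phi$, so $bw=0$. Hence $Bw$ is killed by both $b$ and $B$, and defines a class $y\in\HN_{2q}(A)$.

The operator $B$ inserts $1$ in front of the alternating sum of the $2q$ cyclic rotations of $w$. The even rotations equal $w$ and the odd ones equal $w'$. Thus $Bw=q\cdot1\otimes(w-w')$, and
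\[
\chi(y)=\frac{\tr(S^q)-\tr(T^q)}{(q-1)!}\ne0 .
\]
By Lemma~\ref{character}, $y$ is not nilpotent. By Lemma~\ref{lift}, a nonzero integer multiple of $y^m$ is the image of an element of $K_{2qm}(A)$. This element cannot be nilpotent.
\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{negative}]
In each case $\mm$ is generated by the variables, and we apply Proposition~\ref{periodic} with $q=2$.

(i) Let $\phi$ be the row $(x,y)$ and $\psi$ its transpose. Let $\beta$ be the form for which $x,y$ is an orthonormal basis. Then $S=(2)$, and $T$ is the $2\times2$ identity matrix. So $\tr(S^2)=4$ and $\tr(T^2)=2$. The ring has dimension zero, and we take $m=1$.

(ii) Let $\phi$ be the row $(x_1,x_2)$ and $\psi$ the transpose of $(y_1,y_2)$. Choose $\beta$ with $\beta(x_i,y_j)=\delta_{ij}$. Then $S$ and $T$ are as in (i). The ring has dimension two, and again we take $m=1$.

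(iii) Arrange the eight Segre coordinates in the $2\times4$ matrix $Z=u\,(v\otimes v')^{\mathsf t}$, where $u,v,v'$ are the coordinate columns of the three factors. Let
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad G=J\otimes J .
\]
The matrix $G$ is symmetric and has four nonzero entries, each equal to $\pm1$. We have $u^{\mathsf t}Ju=0$ and $(v\otimes v')^{\mathsf t}G(v\otimes v')=0$. Hence $\phi=ZG$ and $\psi=Z^{\mathsf t}J$ satisfy $\phi\psi=0$ and $\psi\phi=0$.

The entries of $Z$ form a basis of $\mm/\mm^2$. Define $\beta(Z_{ai},Z_{a'i'})=\delta_{aa'}G_{ii'}$. Then
\[
\sum_{i,i'}G_{ii'}\,\beta(Z_{ai},Z_{a'i'})=4\delta_{aa'},\qquad
\sum_{a,a'}J_{aa'}\,\beta(Z_{ai},Z_{a'i'})=0 .
\]
Thus $S=4J$ and $T=0$, so $\tr(S^2)=-32$ and $\tr(T^2)=0$. The ring has dimension four, and we take $m=2$.
\end{proof}

\subsection{Cones}

\begin{proof}[Proof of Theorem~\ref{cone}]
Injectivity is a consequence of Proposition~\ref{criterion}.

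Let $\mm=A_{>0}$. By \eqref{hodge}, the ring $\HH_*(A;\QQ)=\Tor^A_*(\QQ,\QQ)$ is free graded commutative, so its quotient by the nilpotent elements is a polynomial ring. By Lemma~\ref{fibres} and Proposition~\ref{local}, an element of $\HH_n(A)$ with $n>0$ is nilpotent if and only if its image in $\HH_n(A;\QQ)$ is nilpotent. This proves the last assertion.

It remains to prove surjectivity for $n>\dim A$. The grading of $A$ induces a grading of $\HH_n(A)$, in which only positive weights occur. Let $y\in\HH_n(A)$ have weight $h>0$, and let $D$ be the derivation of $A$ which is multiplication by $i$ on $A_i$. The Cartan homotopy formula \cite[4.1.8, 4.1.9]{Lo} gives
\[
h\,y=B(e_Dy)+e_D(By)\qquad\text{in }\HH_n(A),
\]
where
\[
e_D(a_0\otimes\cdots\otimes a_j)=\pm D(a_j)a_0\otimes a_1\otimes\cdots\otimes a_{j-1}.
\]
Since $D(A)\subset\mm$, the class $e_D(By)$ maps to zero in $\HH_n(A;\QQ)$, and so it is nilpotent. The class $B(e_Dy)$ lifts to $\HN_n(A)$, and hence to $K_n(A)_\QQ$ by Lemma~\ref{lift}. Therefore $y$ lies in the image of $K_n(A)_\QQ$ modulo nilpotent elements.
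\end{proof}

\end{document}
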